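\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimality of balls for the regional fractional Laplacian]
{Balls are optimal for the regional fractional Laplacian when $s$ is close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
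We prove the Faber--Krahn and Saint-Venant inequalities for the regional fractional Laplacian $(-\Delta)^s_\Omega$ in every dimension $N\ge2$, for all $s$ in an interval $[s_N,1)$. Among all open sets of given measure, the ball minimizes the first Dirichlet eigenvalue and maximizes the torsion, and both inequalities hold with a sharp quadratic remainder. In this range of $s$, this solves a shape optimization problem of Jin, Kriventsov, and Xiong. The P\'olya--Szeg\H{o} inequality is false for the regional energy. We replace it by a lower bound, obtained from a calibration along parabolas, which decreases under rearrangement and is exact for the solution in the ball.
\end{abstract}

\maketitle

{\footnotesize
\begin{center}
\textit{Keywords:} regional fractional Laplacian, Faber--Krahn inequality, torsion, Riesz rearrangement, calibration.
\end{center}}

\section{Introduction and main results}

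Let $N\ge2$, $s\in(1/2,1)$, and let $\Omega\subset\R^N$ be an open set of finite positive measure. The regional fractional Laplacian is the operator
\[
(-\Delta)^s_\Omega u(x)=c_{N,s}\,P.V.\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\;dy,
\qquad c_{N,s}=s(1-s)\frac{4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(2-s)}.
\]
Up to sign, it generates the censored stable process \cite{BBC}. Its quadratic form is
\[
\cE_\Omega(u)=\frac{c_{N,s}}2\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\;dx\;dy.
\]

The kernel depends on the domain, and this disables the usual tools for proving symmetry. Abatangelo, Fall, and Temgoua \cite{AFT} proved a Hopf lemma for this operator by comparison with the torsion function. They observed that it does not lead to a moving plane method, and that the torsion function is not explicit even in a ball. Symmetrization fails as well: Li and Wang \cite{LW} showed that, for every $s$ and every $\Omega$, there are functions whose regional energy increases under symmetric decreasing rearrangement.

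As a result, the basic isoperimetric questions for $(-\Delta)^s_\Omega$ have remained open. The first eigenvalue is bounded below in terms of $|\Omega|$, with a non-sharp constant, by the Sobolev inequality of Dyda and Frank \cite{DF}. Frank, Jin, and Xiong \cite{FJX} asked which domains minimize the Sobolev constant. Jin, Kriventsov, and Xiong \cite{JKX} then posed the problem of minimizing the first eigenvalue at fixed volume. They found a minimizer for a relaxed problem and a minimizer among convex sets. They left open the shape of these minimizers, and even the continuity of the optimal function. As far as we know, the optimal set has not been identified for any $N\ge2$ and any $s$.

For the restricted fractional Laplacian the situation is quite different. There the Faber--Krahn inequality follows from rearrangement \cite{AL}, and it is known in quantitative form \cite{BCV,GNR}. The sharp quantitative inequality for the Laplacian is due to Brasco, De Philippis, and Velichkov \cite{BDV}.

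\begin{defi}
The first eigenvalue, the torsion, and the Fraenkel asymmetry of $\Omega$ are
\[
\lambda_1(\Omega)=\inf_{u}\frac{\cE_\Omega(u)}{\|u\|_2^2},\qquad
T(\Omega)=\sup_{u}\frac{\|u\|_1^2}{\cE_\Omega(u)},\qquad
\cA(\Omega)=\min_{x\in\R^N}\frac{|\Omega\,\triangle\,(\Omega^*+x)|}{|\Omega|}.
\]
Here $u$ ranges over $C_c^\infty(\Omega)\setminus\{0\}$, and $\Omega^*$ is the ball centred at $0$ with $|\Omega^*|=|\Omega|$.
\end{defi}

We prove the following two theorems.

\begin{thm}[Faber--Krahn inequality]\label{thm:FK}
For every $N\ge2$ there are $s_N\in(1/2,1)$ and $c_N>0$ such that, for all $s\in[s_N,1)$ and all open sets $\Omega\subset\R^N$ of finite positive measure,
\[
\lambda_1(\Omega)\ge\lambda_1(\Omega^*)\big(1+c_N\cA(\Omega)^2\big).
\]
\end{thm}

\begin{thm}[Saint-Venant inequality]\label{thm:SV}
For every $N\ge2$ there are $s_N\in(1/2,1)$ and $c_N>0$ such that, for all $s\in[s_N,1)$ and all open sets $\Omega\subset\R^N$ of finite positive measure,
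\[
T(\Omega)\big(1+c_N\cA(\Omega)^2\big)\le T(\Omega^*).
\]
\end{thm}

No regularity or convexity of $\Omega$ is assumed, and the exponent $2$ is optimal (Remark~\ref{rem:sharp}). Theorem~\ref{thm:FK} also solves the relaxed problem of \cite{JKX}, and it answers Open Question~2 there in our range of $s$.

\begin{cor}\label{cor:JKX}
Let $s\in[s_N,1)$. Every minimizer of $\cE_{\{u>0\}}(u)\|u\|_2^{-2}+|\{u>0\}|$ among nonnegative $u\in H^s(\R^N)\setminus\{0\}$ is a first eigenfunction of a ball, extended by zero. In particular it is continuous and radially symmetric.
\end{cor}

Our proof needs $s$ close to $1$ and does not give an explicit $s_N$. The range $1/2<s<s_N$ remains open.

We now describe the method. Write $\cE=\cE_{\R^N}$. If $u$ vanishes outside $\Omega$, then
\begin{equation}\label{eq:kappa}
\cE_\Omega(u)=\cE(u)-\int_\Omega\kappa_\Omega u^2,\qquad
\kappa_\Omega(x)=c_{N,s}\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+2s}}.
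\end{equation}
The last integral has no monotonicity under rearrangement. It carries a factor $1-s$, but it is singular enough to change the boundary behaviour of solutions. Moreover, a passage to the limit $s\to1$ could only show that optimal sets are close to a ball in measure. What is needed is an inequality that is \emph{exact} for the unknown solution $U$ in the unit ball $B$.

We write $U=f(1-|x|^2)$ and represent any competitor as $u=f(W)$. The restriction of $1-|x|^2$ to any line is a parabola $h^2-(x-x_0)^2$. We therefore decompose a part of the energy first over lines and then over all such parabolas. On each parabola we use an elementary inequality, which is an equality when $W$ is another parabola of the family. This bounds $\cE_\Omega(u)$ from below by two terms, both decreasing under rearrangement (Proposition~\ref{prop:cal} and Lemma~\ref{lem:kernel}). The remaining radial problem is handled with the Hardy inequality.

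The reduction to lines goes back to Loss and Sloane \cite{LS}. Integration over a family of extremals is in the spirit of Weierstrass's field theory, whose nonlocal version is due to Cabr\'e, Erneta, and Felipe-Navarro \cite{CEF}. The quadratic remainder comes from a theorem of Christ \cite{Christ}.

All we need to know about $U$ is the following refinement of the Hopf lemma in the ball. For fixed $s$, expansions of this kind are due to Fall \cite{Fall}. The point here is the uniformity in $s$.

\begin{prop}[Profile of the radial solutions]\label{prop:profile}
There are $s_0<1$ and $C>1$, depending only on $N$, with the following property. Let $s\in[s_0,1)$ and $q\in\{1,2\}$. A positive multiple $U$ of the torsion function of $B$ (if $q=1$), or of the first eigenfunction of $B$ (if $q=2$), satisfies
\[
(-\Delta)^s_BU=\lambda U^{q-1},\qquad U(x)=f(1-|x|^2),\qquad f(0)=0,\qquad f'(w)=(2s-1)w^{2s-2}a(-\log w),
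\]
where $C^{-1}\le\lambda\le C$ and, for all $\xi\ge0$,
\[
C^{-1}\le a(\xi)\le C,\qquad |(a-1)^{(j)}(\xi)|\le Ce^{-\xi/8}\quad(0\le j\le4).
\]
\end{prop}

Section~\ref{sec:prel} fixes notation and recalls known inequalities. Section~\ref{sec:cal} contains the lower bound for the regional energy. Theorems~\ref{thm:FK} and~\ref{thm:SV} and Corollary~\ref{cor:JKX} are proved in Section~\ref{sec:main}. Proposition~\ref{prop:profile} is proved in Section~\ref{sec:profile}.

\section{Preliminaries}\label{sec:prel}

We set
\[
\alpha=2s,\qquad\beta=2s-1,\qquad\eps=2-2s,\qquad\delta(x)=1-|x|,
\]
and always assume $s\ge7/8$. Constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $N$ and on the number of derivatives involved. Thus $c_{N,s}\asymp\eps$. We identify $H_0^s(B)$ with the space of functions in $H^s(\R^N)$ vanishing outside $B$; the space $C_c^\infty(B)$ is dense in it.

The Hardy inequality on convex sets \cite{LS} holds with the half-space constant $\pi^{-1}(\Gamma(s+\frac12)^2-\Gamma(2s)\sin\pi s)$, which tends to $1/4$ as $s\to1$. Hence
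\begin{equation}\label{eq:hardy}
\int_B\eta^2\delta^{-\alpha}\lesssim\cE_B(\eta)\le\cE(\eta)\qquad\text{for }\eta\in H^s_0(B).
\end{equation}
Let $\mu_1<\mu_2$ be the first two eigenvalues of $\cE$ on $H_0^s(B)$, and let $\varphi_1>0$ be a first eigenfunction. As $s\to1$, $\mu_1$ and $\mu_2$ converge to the corresponding eigenvalues of the Dirichlet Laplacian \cite{BPS}. So there is $c_0=c_0(N)>0$ such that, for $s$ close to $1$,
\begin{equation}\label{eq:gap}
\lambda_1(B)\le\mu_1\le(1-c_0)\mu_2,\qquad\mu_1\lesssim1.
\end{equation}

We denote by $v^*$ the symmetric decreasing rearrangement of $v\ge0$. It is Lipschitz if $v$ is, and $\cE(v^*)\le\cE(v)$ by \cite{AL}. For sets $E,\Omega$ of finite measure and $r>0$, Riesz's inequality says that
\[
D_r(E,\Omega):=\int_{E^*}\int_{\Omega^*}\one_{\{|x-y|<r\}}\;dy\;dx-\int_E\int_\Omega\one_{\{|x-y|<r\}}\;dy\;dx\ge0.
\]

\begin{lemma}\label{lem:christ}
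If $|B_{1/4}|\le|E|\le|\Omega|=|B|$ and $1\le r\le9/8$, then $D_r(E,\Omega)\gtrsim\cA(\Omega)^2$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{Christ}. It states that, if the radii $r_1,r_2,r_3$ of $E_1^*,E_2^*,E_3^*$ satisfy $r_k\le(1-\nu)(r_i+r_j)$ for all permutations and $\min r_i\ge\nu\max r_i$, then
\[
\int_{E_3^*}\one_{E_1^*}*\one_{E_2^*}-\int_{E_3}\one_{E_1}*\one_{E_2}
\ge c(N,\nu)\inf\max_i|E_i\,\triangle\,(ME_i^*+z_i)|^2.
\]
The infimum is over linear maps $M$ with $|\det M|=1$ and vectors with $z_3=z_1+z_2$. The triple $(E,B_r,\Omega)$ qualifies with $\nu=1/10$. Hence, up to translations and to errors of measure $O(D_r^{1/2})$, the set $\Omega$ coincides with an ellipsoid $MB$, and $MB_r$ coincides with $B_r$. The claim follows by the triangle inequality.
\end{proof}

We parametrize the arc of parabola $w=h^2-(x-x_0)^2>0$, where $x_0\in\R$ and $h>0$, by
\begin{equation}\label{eq:param}
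x=x_0+h\tanh\frac\theta2,\qquad w=\frac{h^2}{\cosh^2(\theta/2)},\qquad\theta\in\R.
\end{equation}
For two points of the arc we then have
\begin{equation}\label{eq:hyp}
dx=\frac{w}{2h}\,d\theta,\qquad
|x_1-x_2|=\frac{\sqrt{w_1w_2}}{2h}\Big|2\sinh\frac{\theta_1-\theta_2}2\Big|,\qquad
\log\frac{w_1}{w_2}=\gamma(\theta_1,\theta_2-\theta_1),
\end{equation}
where
\[
\gamma(\theta,y)=2\log\frac{\cosh((\theta+y)/2)}{\cosh(\theta/2)}.
\]
Note that $|\gamma|\le|y|$, that $\partial_y\gamma(\theta,0)=\tanh(\theta/2)$, and that all derivatives of $\gamma$ of positive order are bounded. Since $\gamma-y=2\log(1+e^{-\theta-y})-2\log(1+e^{-\theta})$, we also have
\begin{equation}\label{eq:gamma}
\gamma-y\ \text{ and all its derivatives are }\ O(e^{-\theta/2+|y|/2})\qquad\text{for }\theta\ge0.
\end{equation}

Finally, we set
\[
k(y)=|2\sinh(y/2)|^{-\alpha},\qquad S[H]=\int_0^\infty\big(H(y)-H(-y)\big)k(y)\;dy.
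\]
We have $k(y)=y^{-\alpha}(1+O(y^2))$ on $(0,1)$ and $k(y)\lesssim e^{-sy}$ on $(1,\infty)$. Taylor's formula therefore gives
\begin{equation}\label{eq:S}
S[H]=\frac{2H'(0)}\eps+O(M)\qquad\text{whenever}\quad|H|+|H'|+|H''|\le Me^{3|y|/4}.
\end{equation}
Under the same assumption, the integral defining $S[H]$ converges absolutely, with bound $O(M/\eps)$.

\section{A lower bound for the regional energy}\label{sec:cal}

Fix $q\in\{1,2\}$ and let $U,\lambda,f,a$ be as in Proposition~\ref{prop:profile}. Let $\sigma\in(0,1/16]$ be a small parameter, to be fixed in Section~\ref{sec:main}, and assume that $s\ge s_0$ and
\[
\eps\le\sigma^3.
\]
Implicit constants do not depend on $\sigma$. The variables $w>0$ and $\xi\in\R$ are always related by $w=e^{-\xi}$. The functions $a,\rho,n,Q,R$ below are functions of $\xi$, while $f,g,\ell$ are functions of $w$.

\subsection{Splitting the profile}
We extend $a$ to $\R$ in such a way that $\log(a\,(1+w)^{\sigma/2})$ stays bounded together with its first four derivatives. Then
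\begin{equation}\label{eq:a}
a\asymp(1+w)^{-\sigma/2},\qquad|a-1|\lesssim w^{1/8},\qquad|a^{(j)}|\lesssim a\min\{1,w^{1/8}\}\quad(1\le j\le4).
\end{equation}
Define
\[
\rho=\frac{\sigma}{\sigma+w^\sigma},\qquad n=\sqrt{a^2-\rho},\qquad\text{so that}\quad\rho'=\sigma\rho(1-\rho).
\]
For $\sigma$ small, $n$ is well defined and
\begin{equation}\label{eq:n}
\sigma a^2\lesssim\rho\lesssim a^2,\qquad n^2\asymp a^2(1-\rho),\qquad|n^{(j)}|\lesssim n\quad(j\le4),\qquad\frac\rho{n^2}\lesssim\sigma(1+w^{-\sigma}).
\end{equation}
The first estimate is immediate. For $w\le1$ we have $w^{1/8}\le2w^{1/16}(1-\rho)$. Hence there is $w_*=w_*(N)>0$ such that $n^2=(a^2-1)+(1-\rho)\asymp1-\rho$ for $w\le w_*$. For $w\ge w_*$ we have $\rho\le\sigma w^{-\sigma}\lesssim\sigma a^2$, so $n^2\asymp a^2$ and $1-\rho\asymp1$. This proves the second estimate. The third holds because the derivatives of $a^2$ and $\rho$ are $O(a^2(1-\rho))$. The fourth follows from $\rho/(1-\rho)=\sigma w^{-\sigma}$.

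In particular $a(\xi+t)\lesssim e^{\sigma|t|}a(\xi)$, and the same holds for $n$. We extend $f$ to $[0,\infty)$ and define $g$ by
\[
f'=\beta w^{-\eps}a,\qquad g'=\beta w^{-\eps}n,\qquad f(0)=g(0)=0.
\]
Both are increasing bijections of $[0,\infty)$, with $f\asymp w^\beta a$ and $g\asymp w^\beta n$. The part of the energy that we use to absorb the last term of \eqref{eq:kappa} is described by
\[
K(\xi,t)=e^{\eps t/2}\big(a(\xi)a(\xi+t)-n(\xi)n(\xi+t)\big)>0.
\]
This function satisfies
\begin{equation}\label{eq:K}
K(\xi,0)=\rho,\qquad\partial_tK(\xi,0)=\frac{\eps\rho+\rho'}2,\qquad|\partial_\xi^i\partial_t^jK|\lesssim a(\xi)^2e^{|t|/8}\quad(i+j\le4).
\end{equation}

\subsection{A decreasing kernel}
Let $m(\theta)=(1+e^{-\theta})^{-1}$ and $b(\theta)=m(\theta/2)$. Then $b(\theta)+b(-\theta)=1$ and $b'(\theta)=1/(8\cosh^2(\theta/4))\asymp e^{-|\theta|/2}$. Set
\begin{gather*}
H_{\xi,\theta}(y)=b\Big(\theta+\frac y2\Big)K\big(\xi,\gamma(\theta,y)\big),\qquad Q(\xi)=\frac{a(\xi)f(w)}{\beta w^\beta},\\
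A(\xi,\theta)=S[H_{\xi,\theta}],\qquad A_0(\xi,\theta)=\int_{\{\theta y<0,\ |y|>2|\theta|\}}H_{\xi,\theta}(y)k(y)\;dy.
\end{gather*}
By \eqref{eq:S} and \eqref{eq:K}, $A$ and the truncations of the integral defining it are $O(b(\theta)/\eps)$. For $w,r>0$ we define, with $\theta=\log(w/r^2)$ in the first line,
\begin{align*}
J_w(r)&=2c_{N,s}\beta^2\,w^{\beta-\eps}r^{-N-\alpha}\big(m(\theta)^{-\alpha}A(\xi,\theta)-Q(\xi)\big),\\
\ell(w)&=c_{N,s}\beta^2|\partial B|\,w^{-3\eps/2}\bigg(\int_\R A_0(\xi,\theta)\Big(2\cosh\frac\theta2\Big)^\alpha d\theta-\frac{Q(\xi)}s\bigg).
\end{align*}

\begin{lemma}\label{lem:kernel}
Let $\sigma$ be small enough. Then $J_w$ is positive and decreasing for every $w>0$, and
\begin{equation}\label{eq:Jstrict}
-J_w'(r)\gtrsim\sigma\qquad\text{for }\ \tfrac14\le w\le\tfrac12,\quad1\le r\le\tfrac98.
\end{equation}
Moreover,
\begin{align}
J_w(r)+|w\partial_wJ_w(r)|&\lesssim\rho'\,w^{\beta-\eps}r^{-N-\alpha}+\rho\,w^{-\eps-1/2}r^{-N}\max\{w/r,\,r\}^\beta,\label{eq:Jbound}\\
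|\ell(w)|+|w\ell'(w)|&\lesssim\rho\,w^{-3\eps/2}.\label{eq:lbound}
\end{align}
\end{lemma}

\begin{proof}
Let $A_\infty(\xi)=S[K(\xi,\cdot)]$. Define $R(\xi)$ and $Y(\xi,\theta)$ by $R=A_\infty-Q$ and $A=A_\infty m^\alpha+b'Y$. Then
\begin{equation}\label{eq:Jsplit}
J_w(r)=2c_{N,s}\beta^2\,w^{\beta-\eps}r^{-N-\alpha}\big(R+m^{-\alpha}b'\,Y\big).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:R}
R=\frac{\rho'}\eps\big(1+O(\sigma)\big),\qquad R'=O\Big(\frac{\sigma\rho'}\eps\Big).
\end{equation}
The substitution $z=e^{-y}$ gives the exact value
\[
S[e^{\eps y/2}]=\int_0^1\frac{z^{\beta-1}-1}{(1-z)^\alpha}\;dz=\bigg[\frac{z^\beta-1}{\beta(1-z)^\beta}\bigg]_0^1=\frac1\beta.
\]
Let $K_1=K-\rho(\xi)e^{\eps t/2}$. Then $\partial_tK_1(\xi,0)=\rho'/2$, and
\[
|\partial_\xi^i\partial_t^jK_1|\lesssim a^2(1-\rho)e^{|t|/4}\qquad(i\le1,\ j\le2).
\]
For $w\ge1$ this follows from \eqref{eq:K}. For $w\le1$ it follows from \eqref{eq:a}, \eqref{eq:n}, the bound $w^{1/8}\lesssim1-\rho$, and the formula
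\[
e^{-\eps t/2}K_1=a(\xi)\big(a(\xi+t)-a(\xi)\big)-n(\xi)\big(n(\xi+t)-n(\xi)\big).
\]
By \eqref{eq:S}, the function $A_\infty-\rho/\beta-\rho'/\eps$ and its derivative are therefore $O(a^2(1-\rho))$.

The same is true of $Q-\rho/\beta$. Indeed $Q=a(\xi)\int_0^1z^{\beta-1}a(\xi-\log z)\,dz$. So $Q$ and $Q'$ are $O(a^2)$, while $Q-1/\beta$ and $Q'$ are $O(w^{1/8})$ for $w\le1$. Since $a^2(1-\rho)\lesssim\rho'/\sigma^2\le\sigma\rho'/\eps$ and $|\rho''|\le\sigma\rho'$, we obtain \eqref{eq:R}.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:Y}
Y=\frac\rho\eps\big(1+O(\sigma)\big),\qquad|\partial_\theta Y|+|\partial_\xi Y|\lesssim\frac{\sigma\rho}\eps.
\end{equation}
We have $Y=S[\widetilde H]$, where $b'(\theta)\widetilde H=H_{\xi,\theta}(y)-m(\theta)^\alpha K(\xi,y)$. The right-hand side and its derivatives in $(\xi,\theta,y)$ up to order three are $O(a^2e^{-|\theta|/2}e^{5|y|/8})$. For $\theta\le0$ this holds for each of the two terms, because $b(\theta+y/2)\le e^{\theta/2+|y|/4}$ and $m^\alpha\le e^{\theta/2}$, with similar bounds for the derivatives. For $\theta\ge0$ we write the right-hand side as
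\[
\big(b(\theta+y/2)-1\big)K(\xi,\gamma)+\big(K(\xi,\gamma)-K(\xi,y)\big)+(1-m^\alpha)K(\xi,y)
\]
and use \eqref{eq:gamma} and \eqref{eq:K}. Hence \eqref{eq:S} applies to $\widetilde H$, $\partial_\theta\widetilde H$, and $\partial_\xi\widetilde H$ with $M\asymp a^2$, and $a^2\lesssim\sigma\rho/\eps$. Moreover,
\[
2\,\partial_y\widetilde H\big|_{y=0}=\rho+(\eps\rho+\rho')\,\frac{b(\theta)\tanh(\theta/2)-m(\theta)^\alpha}{b'(\theta)},
\]
and the last quotient is bounded together with its derivative. This gives \eqref{eq:Y}.

\emph{Step 3.} By \eqref{eq:R} and \eqref{eq:Y}, both terms in \eqref{eq:Jsplit} are positive. The first is decreasing in $r$. Since $r=\sqrt w\,e^{-\theta/2}$ and $e^{\theta/2}/m=2\cosh(\theta/2)$, for fixed $w$ the second is a constant multiple of $e^{N\theta/2}\cosh^\alpha(\theta/2)\,b'Y$. Its logarithmic derivative in $\theta$ is
\[
\frac N2+s\tanh\frac\theta2-\frac12\tanh\frac\theta4+O(\sigma).
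\]
For $\theta\ge0$ this is at least $1-O(\sigma)$. For $\theta<0$ put $t=\tanh(|\theta|/4)$. Then $\tanh(|\theta|/2)-t/2=2t/(1+t^2)-t/2\le3/4$, as one sees by treating $t\le1/2$ and $t\ge1/2$ separately. So the logarithmic derivative is at least $1/8$ for small $\sigma$. This proves that $J_w$ is decreasing. It also proves \eqref{eq:Jstrict}, since $\rho\asymp\sigma$ there.

\emph{Step 4.} We have $m^{-\alpha}b'\lesssim r/\sqrt w$ for $r^2\le w$, and $m^{-\alpha}b'\lesssim(r^2/w)^{\alpha-1/2}$ for $r^2\ge w$. The logarithmic derivative of $m^{-\alpha}b'$ is bounded, and $w\partial_w=\partial_\theta-\partial_\xi$ at fixed $r$. Thus \eqref{eq:Jbound} follows from \eqref{eq:Jsplit}--\eqref{eq:Y} and $c_{N,s}\asymp\eps$.

Finally, \eqref{eq:K} gives $|H_{\xi,\theta}|+|\partial_\xi H_{\xi,\theta}|\lesssim\rho+a^2|y|e^{|y|/8}$. Integrating first in $\theta$, we find
\[
\int_\R\big(A_0+|\partial_\xi A_0|\big)\Big(2\cosh\frac\theta2\Big)^\alpha d\theta
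\lesssim\int_0^\infty ye^{sy/2}\big(\rho+a^2ye^{y/8}\big)k(y)\;dy\lesssim\frac\rho\eps.
\]
Together with $|Q|+|Q'|\lesssim a^2\lesssim\rho/\eps$, this yields \eqref{eq:lbound}.
\end{proof}

\subsection{Calibration along parabolas}
For a bounded open set $\Omega$, $x\in\Omega$, and $w>0$, let
\begin{equation}\label{eq:G}
G_\Omega(x,w)=\ell(w)+\int_{\R^N}\big(\one_{\{|y|^2<w\}}-\one_\Omega(x+y)\big)J_w(|y|)\;dy.
\end{equation}
The integrand vanishes for $|y|$ small and for $|y|$ large.

\begin{prop}\label{prop:cal}
Let $u\in H^s(\R^N)$ be nonnegative, continuous, and compactly supported. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $u$ is Lipschitz;
\item[(ii)] $u>0$ in $B$, and $u=U$ outside a compact subset of $B$.
\end{enumerate}
Set $\Omega=\{u>0\}$, $W=f^{-1}(u)$, and $v=g(W)$. Then
\begin{equation}\label{eq:cal}
\cE_\Omega(u)\ge\cE(v)+\int_\Omega\int_0^{W(x)}G_\Omega(x,w)\;dw\;dx,
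\end{equation}
with equality for $u=U$.
\end{prop}

\begin{proof}
Since $g'\le f'$, we have $v\in H^s(\R^N)$. In polar coordinates,
\begin{equation}\label{eq:lines}
\cE(u)-\cE(v)=\frac{c_{N,s}}2\int_{\partial B}\int_{\omega^\perp}\cD(z+\R\omega)\;dz\;d\omega,
\end{equation}
where, for a line identified with $\R$,
\[
\cD=\frac12\int_\R\int_\R\frac{(u(x_1)-u(x_2))^2-(v(x_1)-v(x_2))^2}{|x_1-x_2|^{1+\alpha}}\;dx_1\;dx_2.
\]
We fix a line in Steps 1 and 2.

\emph{Step 1: decomposition over parabolas.} Writing the squares as double integrals, we get
\[
\cD=2\int_{\R^2}\int_{\{0<w_2<w_1\}}\frac{f'(w_1)f'(w_2)-g'(w_1)g'(w_2)}{|x_1-x_2|^{1+\alpha}}\,\one_{\{W(x_1)>w_1\}}\one_{\{W(x_2)\le w_2\}}\;dw_1\,dw_2\;dx_1\,dx_2,
\]
with a nonnegative integrand. For $x_1\ne x_2$, exactly one parabola \eqref{eq:param} passes through $(x_1,w_1)$ and $(x_2,w_2)$, and $dw_1\,dw_2=2|x_1-x_2|\,dx_0\,d(h^2)$. On this parabola let $\chi(\theta)=\one_{\{W(x)>w\}}$ and $\chi_i=\chi(\theta_i)$. By \eqref{eq:hyp},
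\begin{equation}\label{eq:D}
\cD=4\beta^2\int_0^\infty\int_\R(2h)^{-\eps}\,\cC\;dx_0\;d(h^2),\qquad
\cC=\int_{\{|\theta_1|<|\theta_2|\}}\chi_1(1-\chi_2)\,j\;d\theta_1\,d\theta_2,
\end{equation}
where
\[
j(\theta_1,\theta_2)=w_1^{-\eps}K\big(\xi_1,\gamma(\theta_1,\theta_2-\theta_1)\big)\,k(\theta_2-\theta_1).
\]
The kernel $j$ is positive. It is also symmetric, because
\[
j=(w_1w_2)^{-\eps/2}\big(a(\xi_1)a(\xi_2)-n(\xi_1)n(\xi_2)\big)k(\theta_2-\theta_1).
\]

\emph{Step 2: the inequality on one parabola.} Let $\chi_\pm=\one_\Omega(x_0\pm h)$. For almost every parabola, $\chi=\chi_\pm$ near $\pm\infty$. If $W>0$ at the end point, this follows by continuity. If $W=0$ there and (i) holds, then $W$ vanishes to order $1/\beta>1$, so it lies below the parabola nearby. In case (ii) we discard the parabolas with an end point on $\partial B$.

Put $\bar\theta=(\theta_1+\theta_2)/2$. Ordering the two points, we have
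\[
\cC=\int_{\{\theta_1<\theta_2\}}\Big[(\chi_1-\chi_2)^+-\one_{\{\bar\theta<0\}}(\chi_1-\chi_2)\Big]\,j\;d\theta_1\,d\theta_2,
\]
and the bracket is nonnegative. We now use the inequality
\begin{equation}\label{eq:key}
(\chi_1-\chi_2)^+\ge t(\chi_1-\chi_2)\qquad\text{with}\quad t=b(\bar\theta)(1-\chi_+)+b(-\bar\theta)\chi_-\in[0,1].
\end{equation}
It shows that the bracket is at least
\begin{equation}\label{eq:two}
b(\bar\theta)\big(\one_{\{\bar\theta>0\}}-\chi_+\big)(\chi_1-\chi_2)+b(-\bar\theta)\big(\one_{\{\bar\theta<0\}}-\chi_-\big)(\chi_2-\chi_1).
\end{equation}
If $\chi$ is monotone, then \eqref{eq:key} is an equality: either $\chi$ is constant, or it decreases and $t=1$, or it increases and $t=0$. This is the case for $u=U$. Indeed $\chi$ is then the indicator function of the set where an affine function of $x$ is positive.

The two terms in \eqref{eq:two} are exchanged by reflecting the line, so we consider the first. We integrate it against $j$ over $\{\theta_2-\theta_1>\tau\}$, with $\tau>0$. The contributions of $\chi_1$ and $\chi_2$ converge separately. To see this, note that $b(\bar\theta)\le e^{\bar\theta/2}$ and $j\le C_he^{\eps(|\theta_1|+|\theta_2|)/2}k$, and that either $\chi$ vanishes near $+\infty$ or the integrand vanishes for $\bar\theta>0$. By symmetry of $j$, the integral equals
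\[
\int_\R\chi(\theta_1)\int_{\{|\theta_2-\theta_1|>\tau\}}\big(\one_{\{\bar\theta>0\}}-\chi_+\big)\,b(\bar\theta)\,j\,\sgn(\theta_2-\theta_1)\;d\theta_2\;d\theta_1.
\]
Almost everywhere,
\[
\big(\one_{\{\bar\theta>0\}}-\one_{\{\theta_1>0\}}\big)\sgn(\theta_2-\theta_1)=\one_{\{\theta_1\theta_2<0,\ |\theta_2|>|\theta_1|\}}.
\]
Hence, by dominated and monotone convergence, the integral tends as $\tau\to0$ to
\[
\cC_+=\int_\R\chi(\theta)\,w^{-\eps}\Big[\big(\one_{\{\theta>0\}}-\chi_+\big)A(\xi,\theta)+A_0(\xi,\theta)\Big]\,d\theta.
\]
Thus $\cC\ge\cC_++\cC_-$, where $\cC_-$ is the same expression for the reflected line. Equality holds for $u=U$.

\emph{Step 3: summation.} We insert this bound into \eqref{eq:D} and pass from $(x_0,h^2,\theta)$ to $(x,w,\theta)$. By \eqref{eq:param},
\[
4(2h)^{-\eps}\,dx_0\,d(h^2)=w^{-\eps/2}\Big(2\cosh\frac\theta2\Big)^\alpha dx\,dw,\qquad x_0+h=x+r,\quad r=\sqrt w\,e^{-\theta/2}.
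\]
Moreover $(2\cosh(\theta/2))^\alpha\,|d\theta|=2w^sm^{-\alpha}r^{-1-\alpha}\,dr$, and $\theta>0$ means $r^2<w$. After integration over all lines, $\cC_+$ and $\cC_-$ contribute equally. So \eqref{eq:lines} gives
\begin{multline}\label{eq:sum}
\cE(u)-\cE(v)\ge c_{N,s}\beta^2\int_\Omega\int_0^{W(x)}\bigg[2w^{\beta-\eps}\int_{\R^N}\big(\one_{\{|y|^2<w\}}-\one_\Omega(x+y)\big)\frac{m^{-\alpha}A}{|y|^{N+\alpha}}\;dy\\
+|\partial B|\,w^{-3\eps/2}\int_\R A_0\Big(2\cosh\frac\theta2\Big)^\alpha d\theta\bigg]\,dw\;dx,
\end{multline}
with equality for $u=U$.

These integrals converge absolutely, which justifies the changes in the order of integration. Indeed, allow constants to depend on $s$ and $u$, and recall that $|A|\le Cb$. The region $|y|^2<w$ contributes at most $C\int W^{2\beta}\kappa_\Omega\le C\int u^2\kappa_\Omega\le C\cE(u)$. In the region $|y|^2>w$ the integrand is at most $Cw^{-\eps-1/2}|y|^{\beta-N}$, and $y$ and $w$ are bounded. The term with $A_0$ is at most $Cw^{-3\eps/2}$.

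Finally, since $(f^2)'=2\beta^2w^{\beta-\eps}Q$,
\[
\int_\Omega\kappa_\Omega u^2=2c_{N,s}\beta^2\int_\Omega\int_0^{W(x)}w^{\beta-\eps}Q\bigg[\int_{\R^N}\frac{\one_{\{|y|^2<w\}}-\one_\Omega(x+y)}{|y|^{N+\alpha}}\;dy+\frac{|\partial B|}{\alpha w^s}\bigg]\,dw\;dx.
\]
Subtracting this from \eqref{eq:sum} and recalling \eqref{eq:kappa}, we obtain \eqref{eq:cal}.
\end{proof}

\section{Proof of the Faber--Krahn and Saint-Venant inequalities}\label{sec:main}

We keep the notation of Section~\ref{sec:cal}. Let $\Phi=f\circ g^{-1}$, and let $V=\Phi^{-1}(U)$, so that $V(x)=g(1-|x|^2)$ in $B$ and $V\in H_0^s(B)$. For $x\in B$ and $t\ge0$, define
\[
\Gamma(x,t)=\int_0^{g^{-1}(t)}G_B(x,w)\;dw-\frac{2\lambda}q\,\Phi(t)^q,
\]
and set
\[
I_\Omega(u)=\cE_\Omega(u)-\frac{2\lambda}q\int_\Omega u^q,\qquad\cF(v)=\cE(v)+\int_B\Gamma(x,v)\;dx.
\]
The function $U$ is a critical point of $I_B$, and $I_B(U)=\cF(V)$ by Proposition~\ref{prop:cal}. We first show that $\Gamma$ is almost quadratic in $t$.

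\begin{lemma}\label{lem:taylor}
For $x\in B$, $t_0=V(x)$, and $t\ge0$, we have $|\partial_t\Gamma(x,t_0)|\lesssim\delta^{-1}$ and
\[
\Gamma(x,t)-\Gamma(x,t_0)-\partial_t\Gamma(x,t_0)(t-t_0)\ge-\big((q-1)\lambda+C\sigma\delta^{-\alpha}\big)(t-t_0)^2,
\]
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
For $\Omega=B$, the integrand in \eqref{eq:G} is supported in $\{\delta\le|y|\le\sqrt w\}\cup\{\sqrt w\le|y|\le2\}$. Differentiating the cutoff with $w\partial_w$ produces a multiple of $w^{N/2}J_w(\sqrt w)$, which is $O(\rho w^{-3\eps/2})$. So \eqref{eq:Jbound} and \eqref{eq:lbound} give
\begin{equation}\label{eq:Gbound}
|G_B|+|w\partial_wG_B|\lesssim\rho'w^{\beta-\eps}\delta^{-\alpha}+\rho w^{-\eps}\big(w^{\beta-1/2}\delta^{-\beta}+w^{-1/2}+w^{-\eps/2}\big).
\end{equation}
Let $t=g(w)$ and $\vartheta=\rho/n^2\lesssim\sigma(1+w^{-\sigma})$. The $t$-derivative of the first term of $\Gamma$ is $G_B/g'$. By \eqref{eq:n} we have $|wg''|\lesssim g'$, $\;w(g')^2\asymp w^{\beta-\eps}n^2$, and $\rho'\lesssim\sigma n^2$. Hence
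\[
\Big|\partial_t\frac{G_B}{g'}\Big|\lesssim\frac{|G_B|+|w\partial_wG_B|}{w(g')^2}
\lesssim\sigma\delta^{-\alpha}+\vartheta\big(w^{-1/2}\delta^{-\beta}+w^{\eps-3/2}+w^{\eps/2-1}\big).
\]
For the second term, $(\Phi')^2=a^2/n^2=1+\vartheta$ and $|\partial_\xi\vartheta|\lesssim\vartheta$. Therefore $|\Phi''|\lesssim\vartheta/(wf')\asymp\vartheta/\Phi$. It follows that
\[
(\Phi^2)''=2+O(\vartheta),\qquad|\Phi''|\lesssim\vartheta(1+w^{-\beta}).
\]
All the error terms other than $\sigma\delta^{-\alpha}$ are thus bounded by sums of terms $C\sigma w^{-p}\delta^{-p'}$ with $p,p'\ge0$ and $p+p'\le8/5$. Since $\delta\le1$ and $\alpha>8/5$, we conclude that
\begin{equation}\label{eq:second}
\partial_t^2\Gamma(x,t)\ge-2(q-1)\lambda-C\sigma\delta^{-\alpha}\big(1+(\delta/w)^{8/5}\big).
\end{equation}

Let $w_0=1-|x|^2\in[\delta,2\delta]$. For $t\ge t_0$ we have $w\ge\delta$, and Taylor's formula gives the claim. For $w\le w_0$ we have $g(w)/g(w_0)\lesssim(w/w_0)^\beta$, because $n^2\asymp1-\rho$ on $\{w\le1\}$ and $1-\rho$ increases with $w$. So $(\delta/w)^{8/5}\lesssim(t_0/g(w))^{9/5}$. The claim for $t<t_0$ now follows from \eqref{eq:second} and the elementary bound
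\[
\int_t^{t_0}(\tau-t)(t_0/\tau)^{9/5}\;d\tau\lesssim(t_0-t)^2\qquad(0\le t\le t_0).
\]
The bound on $\partial_t\Gamma(x,t_0)$ follows from \eqref{eq:Gbound} at $w=w_0$, where $\rho'/n\lesssim1$ and $\rho/n+\Phi'\lesssim\delta^{-\sigma}$.
\end{proof}

We now fix $\sigma=\sigma(N)$ so small that all the above holds and that, by \eqref{eq:hardy},
\begin{equation}\label{eq:sigma}
C\sigma\int_B\eta^2\delta^{-\alpha}\le\frac{c_0}2\,\cE(\eta)\qquad\text{for }\eta\in H_0^s(B),
\end{equation}
with $C$ from Lemma~\ref{lem:taylor}. We then choose $s_N\ge s_0$ so that \eqref{eq:gap} and $\eps\le\sigma^3$ hold for $s\in[s_N,1)$. From now on, constants may depend on $\sigma$.

\begin{prop}\label{prop:main}
Let $s\in[s_N,1)$. Let $u\ge0$ be Lipschitz and compactly supported, and suppose that $\Omega=\{u>0\}$ has measure $|B|$. Set $v=\Phi^{-1}(u)$ and $\eta=v^*-V$. If $q=2$, assume also that $\int_B\eta\varphi_1=0$. Then
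\[
I_\Omega(u)-I_B(U)\gtrsim\|\eta\|_2^2+\cA(\Omega)^2.
\]
\end{prop}

\begin{proof}
\emph{Step 1: rearrangement.} Let $W=f^{-1}(u)$ and $E_w=\{W>w\}$. For $w>0$, the set $E_w$ has positive distance from $\R^N\setminus\Omega$, and $E_w^*$ has positive distance from $\partial B$. We may therefore replace $J_w$ by $\min\{J_w,J_w(r_0)\}$, with $r_0$ small, without changing $G_\Omega$ on $E_w$ or $G_B$ on $E_w^*$. Also $D_r(E_w,\Omega)=0$ for $r<r_0$. Since $J_w(r)\to0$ as $r\to\infty$ by \eqref{eq:Jbound}, the layer cake formula gives
\[
\int_{E_w}G_\Omega(x,w)\;dx-\int_{E_w^*}G_B(x,w)\;dx=\int_0^\infty\big(-J_w'(r)\big)D_r(E_w,\Omega)\;dr=:P(w).
\]
By Lemma~\ref{lem:kernel}, $P\ge0$. The function $G_B$ is integrable on $\{(x,w):0<w<W^*(x)\}$, by \eqref{eq:Gbound} and by \eqref{eq:hardy} applied to $u^*$. Combining Proposition~\ref{prop:cal} with $\cE(v)\ge\cE(v^*)$, we obtain
\begin{equation}\label{eq:step1}
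I_\Omega(u)\ge\cF(v^*)+\int_0^\infty P(w)\;dw.
\end{equation}

\emph{Step 2: the radial problem.} Let $\zeta\in C_c^\infty(B)$. For small $|t|$, the function $\Phi(V+t\zeta)$ satisfies (ii) of Proposition~\ref{prop:cal}. Hence $I_B(\Phi(V+t\zeta))\ge\cF(V+t\zeta)$, with equality at $t=0$. Both sides are differentiable in $t$, and the left-hand side is stationary at $t=0$. Writing $\cE(\cdot,\cdot)$ for the bilinear form, we deduce that
\[
2\cE(V,\zeta)+\int_B\partial_t\Gamma(x,V)\,\zeta\;dx=0.
\]
This identity extends to all $\zeta\in H_0^s(B)$, because $|\partial_t\Gamma(x,V)|\lesssim\delta^{-1}$ and $\int\delta^{-1}|\zeta|\lesssim\cE(\zeta)^{1/2}$ by \eqref{eq:hardy}. We take $\zeta=\eta$ and use Lemma~\ref{lem:taylor} and \eqref{eq:sigma} to get
\[
\cF(v^*)-\cF(V)\ge\Big(1-\frac{c_0}2\Big)\cE(\eta)-(q-1)\lambda\|\eta\|_2^2.
\]
If $q=2$, then $\lambda=\lambda_1(B)$, and the orthogonality condition and \eqref{eq:gap} give $\lambda\|\eta\|_2^2\le(1-c_0)\cE(\eta)$. In both cases,
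\begin{equation}\label{eq:step2}
\cF(v^*)-I_B(U)\ge\frac{c_0}2\,\cE(\eta)\gtrsim\|\eta\|_2^2.
\end{equation}

\emph{Step 3: the asymmetry.} Suppose first that $|E_{1/2}|<|B_{1/4}|$. On $B_{1/2}\setminus B_{1/4}$ we then have $v^*\le g(1/2)$ and $V\ge g(3/4)$. So $\|\eta\|_2^2\gtrsim1\gtrsim\cA(\Omega)^2$. Otherwise, Lemma~\ref{lem:christ} and \eqref{eq:Jstrict} give $P(w)\gtrsim\cA(\Omega)^2$ for $1/4\le w\le1/2$. In either case the claim follows from \eqref{eq:step1} and \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:FK} and~\ref{thm:SV}]
Set $\Lambda_2=\lambda_1(B)$ and $\Lambda_1=1/T(B)$. Let $u\ge0$ be Lipschitz and compactly supported, with $\Omega=\{u>0\}$ of measure $|B|$. We first show that, for some $c=c(N)>0$,
\begin{equation}\label{eq:quot}
\cE_\Omega(u)\ge\Lambda_q\big(1+c\,\cA(\Omega)^2\big)\|u\|_q^2.
\end{equation}

Let $q=2$. The function $t\mapsto\int_B\Phi^{-1}(tu^*)\varphi_1$ is continuous and increases from $0$ to $\infty$. So we may multiply $u$ by a positive constant to achieve $\int\eta\varphi_1=0$. Since $a\lesssim n$ for $w\ge1$, we have $u\lesssim1+v$, and hence $\|u\|_2^2\lesssim1+\|\eta\|_2^2$. As $I_B(U)=0$ and $\cA\le2$, Proposition~\ref{prop:main} yields
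\[
\cE_\Omega(u)-\Lambda_2\|u\|_2^2\gtrsim\cA(\Omega)^2\big(1+\|\eta\|_2^2\big)\gtrsim\cA(\Omega)^2\|u\|_2^2.
\]
This is \eqref{eq:quot}, because $\Lambda_2\asymp1$.

Let $q=1$. Then $I_B(U)=-\lambda^2T(B)$. We apply Proposition~\ref{prop:main} to $tu$ with $t=\lambda\|u\|_1/\cE_\Omega(u)$ and find
\[
T(B)-\frac{\|u\|_1^2}{\cE_\Omega(u)}\gtrsim\cA(\Omega)^2.
\]
Since $T(B)=\|U\|_1/\lambda\asymp1$, this gives \eqref{eq:quot} again.

Now let $\Omega$ be any open set of finite positive measure. By scaling we may assume $|\Omega|=|B|$. Given $u\in C_c^\infty(\Omega)\setminus\{0\}$, let $\Omega'=\{u\ne0\}$ and $t=|\Omega'|/|B|\in(0,1]$. We have $\cE_\Omega(u)\ge\cE_{\Omega'}(|u|)$. Applying \eqref{eq:quot} to a dilation of $|u|$, we get
\[
\frac{\cE_\Omega(u)}{\|u\|_q^2}\ge t^{-(\frac\alpha N+\frac2q-1)}\Lambda_q\big(1+c\,\cA(\Omega')^2\big)\ge\Lambda_q\Big(1+\frac{1-t}N+c\,\cA(\Omega')^2\Big).
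\]
Since $\cA(\Omega)\le\cA(\Omega')+2(1-t)$, the right-hand side is at least $\Lambda_q(1+c_N\cA(\Omega)^2)$. Taking the infimum over $u$ proves both theorems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:JKX}]
Let $u\in H^s(\R^N)$ be nonnegative and quasicontinuous, and suppose that $E=\{u>0\}$ has finite positive measure. Choose decreasing open sets $\Omega_i\supset E$ with $|\Omega_i\setminus E|\to0$. Since $u$ vanishes on the complement of $\Omega_i$, it lies in the closure of $C_c^\infty(\Omega_i)$ in $H^s(\R^N)$; see \cite[Theorem 10.1.1]{AH}. We apply Theorem~\ref{thm:FK} to $\Omega_i$ and let $i\to\infty$. By dominated convergence,
\[
\cE_E(u)\ge\lambda_1(E^*)\big(1+c_N\cA(E)^2\big)\|u\|_2^2.
\]
If $u$ is a minimizer, comparison with the first eigenfunction of $E^*$ shows that $\cA(E)=0$ and $\cE_E(u)=\lambda_1(E^*)\|u\|_2^2$. So $E$ is a ball up to a null set, and $u$ is a first eigenfunction of this ball. It is radial and continuous by Proposition~\ref{prop:profile}.
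\end{proof}

\begin{remark}\label{rem:sharp}
Let $M=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$. Since $U$ is radial, $\cE_{MB}(U\circ M^{-1})/\cE_B(U)$ is the mean of $|M\omega|^{-N-\alpha}$ over $\omega\in\partial B$. This mean is $1+O(t^2)$ as $t\to0$, whereas $\cA(MB)\asymp|t|$. Hence the exponent $2$ cannot be lowered in either theorem.
\end{remark}

\section{Proof of the estimates for the radial solutions}\label{sec:profile}

It remains to prove Proposition~\ref{prop:profile}. In this section $w=1-|x|^2$ in $B$, and functions on $B$ are extended by zero, so that $(-\Delta)^s=(-\Delta)^s_B+\kappa_B$ in $B$. Note that $|\nabla^j\kappa_B|\lesssim\eps\,\delta^{-\alpha-j}$.

\subsection{Two auxiliary estimates}
We use the standard interior estimate: if $(-\Delta)^sZ=F$ in $B$, then
\begin{equation}\label{eq:interior}
\|Z\|_{C^{j+1}(B_{1/2})}\lesssim\|F\|_{C^j(B)}+\|Z\|_{L^\infty(B)}+\int_{\R^N}\frac{|Z(y)|}{(1+|y|)^{N+\alpha}}\;dy\qquad(j\ge0).
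\end{equation}
Let us recall why the constant is independent of $s\in[7/8,1)$. Multiplying $Z$ by a cutoff equal to $1$ on $B_{3/4}$ changes $F$ in $B_{2/3}$ by a smooth function controlled by the right-hand side. Next, $(-\Delta)^s$ is inverted, up to a smoothing operator, by the Fourier multiplier $|p|^{-\alpha}$ cut off near $p=0$. This is a symbol of order $-7/4$, uniformly in $s$. Its kernel is therefore smooth and rapidly decreasing away from the origin and has an integrable gradient, with uniform bounds.

\begin{lemma}\label{lem:barrier}
We have $|(-\Delta)^s_B\,w^\beta|\lesssim w^{-1/2}$ in $B$.
\end{lemma}

\begin{proof}
In polar coordinates, $(-\Delta)_B^sw^\beta(x)$ equals $c_{N,s}/2$ times the integral, over all directions, of a one-dimensional principal value along the chord through $x$. On this chord $w$ is a parabola \eqref{eq:param} with $h\le1$, and we orient the chord so that $\theta\ge0$ at $x$. By \eqref{eq:hyp}, the principal value is
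\[
\frac{(2h)^\alpha}w\;P.V.\int_\R\frac{2\sinh(\beta\gamma(\theta,y)/2)}{|2\sinh(y/2)|^{1+\alpha}}\;dy.
\]
We may subtract the odd function $2\sinh(\beta y/2)$ from the numerator. By \eqref{eq:gamma}, the new numerator and its first two derivatives in $y$ are $O(e^{-\theta/2}e^{(1+\beta)|y|/2})$, and it vanishes at $y=0$. The denominator grows like $e^{(2+\beta)|y|/2}$. So the integral is $O(e^{-\theta/2}/\eps)$. Since $e^{-\theta/2}\le\sqrt w/h$ and $c_{N,s}\asymp\eps$, the lemma follows.
\end{proof}

\subsection{The expansion at the boundary}
The blow-up argument below follows a scheme that is standard in boundary regularity; compare \cite{RS,Fall}. The only new feature is that $s$ varies.

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Let $U$ be the torsion function or the first eigenfunction of $B$. It is positive, and it is radial by uniqueness. By the Green function and heat kernel estimates in \cite{CK,CKS}, it satisfies $U\le C_s\delta^\beta$ with a constant depending on $s$. It is smooth in $B$ by interior regularity.

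For the moment we normalize $\max U=1$. Then $(-\Delta)_B^sU=\lambda U^{q-1}$ with $0<\lambda\le\lambda_1(B)\lesssim1$. For $q=1$ this bound follows by testing the equation with the first eigenfunction. Write $U=w^\beta\psi(w)$, so that $\psi$ is bounded for each $s$.

\emph{Step 1: decay of the oscillation.} For $0<\tau<1$ let
\[
M(s,\tau)=\sup\bigg\{\frac{|\psi(w)-\psi(\tilde w)|}{(w+\tau)^{1/4}}\ :\ 0<w\le1,\ \frac w2\le\tilde w\le w\bigg\}<\infty.
\]
We claim that $M(s,\tau)\lesssim1$ for $s$ close to $1$ and all $\tau$. If not, there are $s_i\to1$ and $\tau_i$ with $M_i=M(s_i,\tau_i)\to\infty$. Choose $w_i,\tilde w_i$ at which the quotient is at least $M_i/2$. Since $0\le\psi_i\le1/w$, we have $w_i\to0$. Put $L_i=M_i(w_i+\tau_i)^{1/4}$. Summing over dyadic intervals, we get
\begin{equation}\label{eq:chain}
|\psi_i(tw_i)-\psi_i(w_i)|\lesssim L_i\big(1+t^{1/4}+|\log t|\big)\quad(0<t\le1/w_i),\qquad\psi_i(w_i)\lesssim M_i|\log w_i|.
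\end{equation}

We rescale by $x=-e_N+w_iy/2$. Then $w=w_it_i(y)$, with $t_i(y)=y_N-w_i|y|^2/4$. Define
\[
Z_i(y)=\frac{U_i(x)-\psi_i(w_i)\,w^{\beta_i}}{L_iw_i^{\beta_i}}=t_i^{\beta_i}\,\frac{\psi_i(w_it_i)-\psi_i(w_i)}{L_i}
\]
where $t_i>0$, and $Z_i=0$ elsewhere. By \eqref{eq:chain},
\[
|Z_i|\lesssim(y_N^+)^{1/2}+(y_N^+)^{5/4}.
\]
On each compact subset of $\{y_N>0\}$, Lemma~\ref{lem:barrier} and the bound on $\kappa_B$ give
\[
|(-\Delta)^{s_i}Z_i|\le C\eps_i+C\,\frac{w_i\big(1+\psi_i(w_i)w_i^{-1/2}\big)}{L_i}\le C\eps_i+Cw_i^{1/4}|\log w_i|\longrightarrow0.
\]
By \eqref{eq:interior}, a subsequence of $Z_i$ converges locally uniformly in $\{y_N>0\}$ to a function $Z$. We test the equation with smooth compactly supported functions and use the growth bound, in which $5/4<\alpha$. This shows that $Z$ is harmonic.

Since $Z_i$ is a function of $t_i$, the limit $Z$ depends only on $y_N$, so it is affine. It tends to $0$ as $y_N\to0$, and it vanishes at $y_N=1$. Hence $Z\equiv0$. However, $|Z_i|\ge1/4$ at the points where $t_i=\tilde w_i/w_i\in[1/2,1]$. This contradiction proves the claim.

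We let $\tau\to0$ and sum over dyadic intervals once more. This shows that $\psi(0)=\lim_{w\to0}\psi(w)$ exists and that
\begin{equation}\label{eq:psi}
|\psi(w)-\psi(0)|\lesssim w^{1/4},\qquad0\le\psi\lesssim1.
\end{equation}

\emph{Step 2: derivatives.} We now know that $U\lesssim\delta^\beta$. Applying \eqref{eq:interior} repeatedly on balls of radius comparable to $\delta(x)$, we get $|\nabla^jU|\lesssim\delta^{\beta-j}$ for every $j$. Hence $|\partial_\xi^j\psi|\lesssim1$ for $\xi=-\log w\ge0$. Near the origin we use here that a smooth even function of $|x|$ is a smooth function of $|x|^2$, with the $C^j$ norm of the latter controlled by the $C^{2j}$ norm of the former \cite{Whitney}. Interpolating between \eqref{eq:psi} and the bound on $\partial_\xi^{2j}\psi$, on intervals of unit length in $\xi$, we obtain
\begin{equation}\label{eq:psider}
\big|\partial_\xi^j\big(\psi-\psi(0)\big)\big|\lesssim w^{1/8}\qquad(0\le j\le5).
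\end{equation}

\emph{Step 3: lower bounds.} Every sequence $s\to1$ has a subsequence along which $\lambda\to\lambda_0$ and $U\to U_0$, uniformly in $\overline B$ and smoothly in $B$. The limit is radial and nonnegative, and
\[
-\Delta U_0=\lambda_0U_0^{q-1}\ \text{ in }B,\qquad U_0=0\ \text{ on }\partial B,\qquad\max U_0=1.
\]
Therefore $\lambda_0>0$. Integrating the radial equation once shows that $U_0=f_0(1-|x|^2)$ with $f_0'>0$ on $[0,1]$. By \eqref{eq:psi}, $\psi(0)\to f_0'(0)$. Consequently $\lambda\asymp1$ and $\psi(0)\asymp1$ for $s$ close to $1$.

Finally we divide $U$ by $\psi(0)$, which changes $\lambda$ by a factor comparable to $1$. Then $U=f(w)$ with
\[
f'=\beta w^{\beta-1}a,\qquad a=\frac{\psi-\beta^{-1}\partial_\xi\psi}{\psi(0)}.
\]
The estimates for $a-1$ and its derivatives follow from \eqref{eq:psider}. They show that $a\ge1/2$ for $w$ below a fixed threshold. Above that threshold, $a$ converges uniformly to $f_0'/f_0'(0)>0$ along the subsequences considered. Hence $a\asymp1$ for $s$ close to $1$.
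\end{proof}

\end{document}
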